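\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NEnd}{NEnd}
\DeclareMathOperator{\JF}{JF}
\DeclareMathOperator{\GenJF}{GenJF}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bg}{\mathbf g}
\newcommand{\sP}{\mathsf P}
\newcommand{\sJ}{\mathsf J}
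\newcommand{\sK}{\mathsf K}
\newcommand{\sF}{\mathsf F}
\newcommand{\pos}{\mathsf P_{Q,m}}
\newcommand{\cat}{\mathcal C_{Q,m}}

\title{Minuscule reverse plane partitions via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a Dynkin quiver with a minuscule vertex $m$. Garver, Patrias, and Thomas proved that a representation whose indecomposable summands are all supported at $m$ can be canonically recovered from the Jordan form of a generic nilpotent endomorphism, and that these Jordan forms are exactly the reverse plane partitions of the minuscule poset. We give a short, type-uniform proof. The variety of pairs consisting of a representation and a nilpotent endomorphism can be cut into irreducible pieces in two ways, by isomorphism class and by Jordan form. The pieces of top dimension are indexed by the representations in question in the first case, and by reverse plane partitions in the second. The same count gives the extension to order filters, and the sufficiency of Dequ\^ene's criterion for canonical Jordan recoverability in type $A$.
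\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Canonical Jordan recoverability}

Let $Q$ be an orientation of a Dynkin diagram of type $A$, $D$, or $E$, with vertices $1,\dots,n$. We work over an algebraically closed field $\Bbbk$ of any characteristic. A nilpotent endomorphism $N$ of a representation $X$ consists of a nilpotent operator $N_i$ at each vertex. The sizes of the Jordan blocks of these operators form an $n$-tuple of partitions $\JF(N)$. The variety $\NEnd(X)$ of nilpotent endomorphisms is irreducible, and $\JF$ is constant on a dense open subset of it (Lemma~\ref{lem:nend}). This constant is the \emph{Jordan form data} $\GenJF(X)$.

We can also start from an $n$-tuple of partitions $\bl=(\lambda^1,\dots,\lambda^n)$. Choose a nilpotent operator $N_i$ of Jordan form $\lambda^i$ on $\Bbbk^{|\lambda^i|}$ for each $i$. Let $\rep_\bl(Q)$ be the vector space of all representations on these spaces for which $(N_i)$ is an endomorphism. Up to change of basis, it depends only on $\bl$. Following \cite{GPT}, a subcategory $\mathcal C$ of $\rep Q$ is \emph{canonically Jordan recoverable} if, for each $X\in\mathcal C$, all the points of some dense open subset of $\rep_{\GenJF(X)}(Q)$ are isomorphic to $X$.

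A vertex $m$ is \emph{minuscule} if $\dim M_m\le 1$ for every indecomposable $M$. Let $\cat$ consist of the direct sums of indecomposables $M$ with $M_m\neq0$. Our purpose is to give a simple proof of the two main results of Garver, Patrias, and Thomas. Here is the first.

\begin{theorem}[{\cite[Theorem 1.3]{GPT}}]\label{thm:cjr}
For every minuscule vertex $m$ of $Q$, the category $\cat$ is canonically Jordan recoverable.
\end{theorem}

\subsection{Jordan form data and reverse plane partitions}

The second result says which tuples of partitions occur. The \emph{minuscule poset} $\pos$ is the set of indecomposables of $\cat$, where $x\le y$ if there is a path from $x$ to $y$ in the Auslander--Reiten quiver all of whose vertices lie in $\cat$. Define $\pi(x)=i$ if $x$ is in the $\tau$-orbit of the projective $P_i$. The fibres of $\pi$ in $\pos$ are chains (Lemma~\ref{lem:paths}). A \emph{reverse plane partition} of a poset is an order-reversing map from it to $\mathbb N=\{0,1,2,\dots\}$.

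Suppose that, for each $i$, the partition $\lambda^i$ has at most $|\pi^{-1}(i)|$ parts. Write $\lambda^i_1,\lambda^i_2,\dots$ along the chain $\pi^{-1}(i)$ from the bottom up, completing with zeros. This defines a map $\rho_\bl:\pos\to\mathbb N$. We say that $\bl$ \emph{fits in} $\pos$ if the bound on the number of parts holds and $\rho_\bl$ is a reverse plane partition.

\begin{theorem}[{\cite[Theorem 1.6]{GPT}}]\label{thm:rpp}
Let $m$ be a minuscule vertex of $Q$. Then $\GenJF(X)$ fits in $\pos$ for every $X\in\cat$, and $X\mapsto\rho_{\GenJF(X)}$ is a bijection from the isomorphism classes of $\cat$ to the reverse plane partitions of $\pos$.
\end{theorem}

In \cite[Section 4.2]{GPT}, both theorems are obtained from a version for order filters of $\pos$. We prove that version as well, in Theorem~\ref{thm:filter}.

\subsection{Two decompositions of one variety}

Fix a dimension vector $\bd$, and let $Z(\bd)$ be the variety of pairs consisting of a representation of dimension vector $\bd$ and a nilpotent endomorphism of it. We can sort these pairs by the isomorphism class $X$ of the representation, or by the Jordan form $\bl$ of the endomorphism. The resulting pieces $Z_X$ and $Z_\bl$ are irreducible, and their dimensions are
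\[
\dim Z_X=\dim GL(\bd)-s(X),\qquad
\dim Z_\bl=\dim GL(\bd)-\sum_{k\ge1}q(\be^k).
\]
Here $s(X)$ is the number of indecomposable summands of $X$, counted with multiplicity, and
\[
q(\be)=\sum_i e_i^2-\sum_{a:i\to j}e_ie_j
\]
is the Tits form. The vectors $\be^1,\be^2,\dots\in\mathbb N^n$ are the \emph{columns} of $\bl$: the entry $e^k_i$ is the number of parts of $\lambda^i$ that are at least $k$. Their sum is $\bd$.

If $m$ is minuscule, then $s(X)\ge d_m$, with equality exactly when $X\in\cat$. We will see that $\sum_k q(\be^k)\ge d_m$, with equality exactly when $\bl$ fits in $\pos$. Thus the two sets in Theorem~\ref{thm:rpp} index the same irreducible components of $Z(\bd)$. Since $X$ and $\bl$ are both read off from a generic point of the component, each is generic given the other.

\begin{example}
Take $Q=1\to2\leftarrow3$, $m=2$, and $\bd=(1,2,1)$. A point of $Z(\bd)$ amounts to a nilpotent operator $N_2$ on $\Bbbk^2$ and two vectors in its kernel. There are two components, both of dimension $4=\dim GL(\bd)-d_2$. On the first, $N_2=0$ and the two vectors are generically independent. This component pairs $110\oplus011$ with $((1),(1,1),(1))$. On the second, $N_2$ generically has rank one, so the vectors are proportional. This component pairs $111\oplus010$ with $((1),(2),(1))$.
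\end{example}

The count uses nothing about $\bd\mapsto d_m$ except that it is linear and is at most $1$ on indecomposables. We therefore carry it out in that generality.

\begin{theorem}\label{thm:main}
Let $\ell:\mathbb Z^n\to\mathbb Z$ be a linear form such that $\ell(\bdim M)\le1$ for every indecomposable $M$. Let $\mathcal C_\ell$ consist of the direct sums of indecomposables $M$ with $\ell(\bdim M)=1$. Let $\Lambda_\ell$ be the set of $n$-tuples of partitions all of whose columns $\be$ satisfy $q(\be)=\ell(\be)$. Then:
\begin{enumerate}
\item $\GenJF$ is a bijection from the isomorphism classes of $\mathcal C_\ell$ to $\Lambda_\ell$;
\item $\mathcal C_\ell$ is canonically Jordan recoverable.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:cjr} is part (2) for $\ell(\be)=e_m$, so its proof is complete at the end of Section~\ref{sec:quiver}. To obtain Theorem~\ref{thm:rpp} from part (1), we only have to solve the equation $q(\be)=e_m$. We do this in Section~\ref{sec:posets}.

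\subsection{Connections to previous work}

\subsubsection{Proofs by reflection functors}
The proof in \cite{GPT} is an induction through the derived category. At each step, it follows both the generic representation and the generic endomorphism through a reflection functor. This requires computing a generic cokernel for interlaced partitions, comparing quotients of representation spaces, and bounding Jordan forms in dominance order. It also relies on the classification of minuscule heaps. Dequ\^ene \cite{Deq} adapted that induction to classify the canonically Jordan recoverable subcategories in type $A$. These are the only earlier proofs that we know of.

Our proofs of Theorems~\ref{thm:cjr} and~\ref{thm:rpp} need none of these ingredients. They use Gabriel's theorem, elementary dimension theory, and the textbook description of the Auslander--Reiten quiver. We share with \cite[Section 2]{GPT} the observations that $\NEnd(X)$ is irreducible and that $\rep_\bl(Q)$ is an affine space, and we reprove them in order to get the dimensions. The induction in \cite{GPT} also yields a formula for the bijection in terms of toggles, which is applied there to promotion. We do not reprove that formula or its applications.

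\subsubsection{Steinberg's variety and Hua's formula}
The idea of obtaining a bijection from two labellings of the components of a variety is the one by which Steinberg \cite{Ste} realized the Robinson--Schensted correspondence; see Rosso \cite{Ros} for partial flags and RSK. Over a finite field, counting representations together with an automorphism or a nilpotent endomorphism is the known route to Hua's formula for Kac polynomials \cite{Hua,BSV}. Our two dimension formulas are the leading exponents in that count. What we add is that a minuscule vertex gives a common bound for both formulas, and that the cases of equality are the two sides of the bijection. Dranowski, Elek, Kamnitzer, and Morton-Ferguson \cite{DEKM} use reverse plane partitions to label the components of a different variety, a quiver Grassmannian for the preprojective algebra.

\subsubsection{Hammocks and heaps}
The function $M\mapsto\dim M_m$ on the Auslander--Reiten quiver is a hammock function in the sense of Brenner, and of Ringel and Vossieck \cite{RV}. Lemmas~\ref{lem:count} and~\ref{lem:paths} derive from its additivity the familiar properties of minuscule heaps \cite{Stem,Wil}, which appear for $\pos$ in \cite[Section 4.1]{GPT}. Proposition~\ref{prop:ideals} is a form of Proctor's correspondence between order ideals and weights \cite{Pro}. We prove all three directly.

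\section{Quiver representations}\label{sec:quiver}

In this section we compute the dimensions of the two kinds of pieces of $Z(\bd)$, and then compare them.

\subsection{The variety of pairs}

Fix $\bd\in\mathbb N^n$. The group $G=GL(\bd)=\prod_iGL(d_i)$ acts on
\[
\rep(Q,\bd)=\bigoplus_{a:i\to j}\Hom(\Bbbk^{d_i},\Bbbk^{d_j}),
\]
and its orbits are the isomorphism classes. By Gabriel's theorem, there are finitely many orbits. Define
\[
Z(\bd)=\{(V,N)\;:\;V\in\rep(Q,\bd),\ N\in\NEnd(V)\}.
\]
This is a closed $G$-stable subset of $\rep(Q,\bd)\times\prod_i\End(\Bbbk^{d_i})$. For $X$ of dimension vector $\bd$, and for $\bl$ with $|\lambda^i|=d_i$ for all $i$, put
\[
Z_X=\{(V,N)\in Z(\bd):V\simeq X\},\qquad
Z_\bl=\{(V,N)\in Z(\bd):\JF(N)=\bl\}.
\]
Orbits of an algebraic group are locally closed. Hence the $Z_X$ and the $Z_\bl$ form two finite partitions of $Z(\bd)$ into nonempty locally closed subsets.

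\subsection{Fixing the representation}

We use the classical fact that the nilpotent $c\times c$ matrices form an irreducible variety of dimension $c^2-c$.

\begin{lemma}\label{lem:nend}
The variety $\NEnd(X)$ is irreducible of dimension $\dim\End(X)-s(X)$, and $\JF$ is constant on a dense open subset of it.
\end{lemma}

\begin{proof}
Write $X=\bigoplus_jM_j^{c_j}$, with the $M_j$ indecomposable and pairwise non-isomorphic. Then $\End(X)/\rad\End(X)\simeq\prod_j\operatorname{Mat}_{c_j}(\Bbbk)$, and an endomorphism is nilpotent if and only if its image in this quotient is. So $\NEnd(X)$ is the product of the vector space $\rad\End(X)$ with the varieties of nilpotent $c_j\times c_j$ matrices. It is therefore irreducible, of codimension $\sum_jc_j=s(X)$ in $\End(X)$. The level sets of $\JF$ are locally closed and finite in number, so one of them is dense and open.
\end{proof}

\begin{lemma}\label{lem:ZX}
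The variety $Z_X$ is irreducible of dimension $\dim G-s(X)$.
\end{lemma}

\begin{proof}
Regard $X$ as a point of $\rep(Q,\bd)$. Then $Z_X$ is the image of $G\times\NEnd(X)$ under the action map, so it is irreducible. It projects onto the orbit of $X$, with all fibres isomorphic to $\NEnd(X)$. The stabilizer of $X$ is open in $\End(X)$, so the orbit has dimension $\dim G-\dim\End(X)$. Now add the dimension of the fibre, given by Lemma~\ref{lem:nend}.
\end{proof}

\subsection{Fixing the Jordan form}

\begin{lemma}\label{lem:Zl}
The variety $Z_\bl$ is irreducible of dimension $\dim G-\sum_kq(\be^k)$, where the $\be^k$ are the columns of $\bl$.
\end{lemma}

\begin{proof}
Fix $N$ of Jordan form $\bl$, and let $W_i$ be $\Bbbk^{d_i}$ viewed as a $\Bbbk[T]$-module by means of $N_i$. The space of homomorphisms from $\Bbbk[T]/(T^u)$ to $\Bbbk[T]/(T^v)$ has dimension $\min(u,v)$, so
\[
\dim\Hom_{\Bbbk[T]}(W_i,W_j)=\sum_{r,t}\min(\lambda^i_r,\lambda^j_t)=\sum_ke^k_ie^k_j.
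\]
Thus $\rep_\bl(Q)=\bigoplus_{a:i\to j}\Hom_{\Bbbk[T]}(W_i,W_j)$ is a vector space of dimension $\sum_k\sum_{a:i\to j}e^k_ie^k_j$. The stabilizer of $N$ is open in $\prod_i\End_{\Bbbk[T]}(W_i)$, so the orbit of $N$ has dimension $\dim G-\sum_k\sum_i(e^k_i)^2$.

As before, $Z_\bl$ is irreducible because it is the image of $G\times\rep_\bl(Q)$. It projects onto the orbit of $N$, with all fibres isomorphic to $\rep_\bl(Q)$. Adding the two dimensions gives the formula.
\end{proof}

\subsection{Components of top dimension}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cjr}]
Fix $\bd$, and set $D=\dim G-\ell(\bd)$.

Each indecomposable summand of $X$ contributes at most $1$ to $\ell(\bd)$. So $s(X)\ge\ell(\bd)$, with equality if and only if $X\in\mathcal C_\ell$. By Lemma~\ref{lem:ZX},
\begin{equation}\label{eq:X}
\dim Z(\bd)\le D,\qquad\text{and}\qquad \dim Z_X=D\iff X\in\mathcal C_\ell.
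\end{equation}

The piece of $Z(\bd)$ on which $N=0$ has dimension $\dim G-q(\bd)$, so \eqref{eq:X} gives $q(\bd)\ge\ell(\bd)$. This holds for every vector in $\mathbb N^n$, and in particular for each column of $\bl$. Hence $\sum_kq(\be^k)\ge\sum_k\ell(\be^k)=\ell(\bd)$, with equality if and only if $\bl\in\Lambda_\ell$. By Lemma~\ref{lem:Zl},
\begin{equation}\label{eq:l}
\dim Z_\bl=D\iff\bl\in\Lambda_\ell.
\end{equation}

Suppose a variety of dimension at most $D$ is partitioned into finitely many irreducible locally closed pieces. Then taking closures is a bijection from the pieces of dimension $D$ to the irreducible components of dimension $D$. Indeed, the closure of such a piece is a component by maximality of dimension; every component is the closure of a piece; and two pieces with the same closure are both open and dense in it, so they meet and are equal.

Apply this to our two partitions of $Z(\bd)$. By \eqref{eq:X} and \eqref{eq:l}, the condition
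\[
\overline{Z_X}=\overline{Z_\bl}
\]
defines a bijection between the isomorphism classes in $\mathcal C_\ell$ of dimension vector $\bd$ and the tuples in $\Lambda_\ell$ of size $\bd$.

Let $X$ and $\bl$ correspond. Then $U=Z_X\cap Z_\bl$ is nonempty, and is open in both $Z_X$ and $Z_\bl$. Choose $(V,N)\in U$. The irreducible subset $\{V\}\times\NEnd(V)$ of $Z_X$ meets $U$ in a nonempty open set, on which the Jordan form is $\bl$. So $\GenJF(X)=\bl$, which proves (1). Likewise, the irreducible subset $\rep_\bl(Q)\times\{N\}$ of $Z_\bl$ meets $U$ in a nonempty open set, on which the representation is isomorphic to $X$. This proves (2).

If $m$ is minuscule, then $\ell(\be)=e_m$ satisfies the hypothesis and $\mathcal C_\ell=\cat$. This proves Theorem~\ref{thm:cjr}.
\end{proof}

\section{Minuscule posets}\label{sec:posets}

In this section $m$ is a minuscule vertex and $\sP=\pos$. We show that the solutions of $q(\be)=e_m$ are given by the order ideals of $\sP$, and deduce Theorem~\ref{thm:rpp}. We write $i\sim j$ for adjacency in the Dynkin diagram.

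\subsection{The Auslander--Reiten quiver}

Let $\Gamma$ be the Auslander--Reiten quiver of $Q$. We identify its vertices with the indecomposables, and write $P_i$ and $I_i$ for the projective and the injective at $i$. We use the following standard facts; see \cite[Chapters IV and VIII]{ASS}.

\begin{enumerate}
\item[(A1)] $\Gamma$ is finite, with no oriented cycles or multiple arrows. Each vertex $x$ is $\tau^{-r}P_i$ for a unique $r\ge0$ and a unique \emph{label} $i=\pi(x)$. The last vertex of each $\tau$-orbit is injective.
\item[(A2)] Arrows only join vertices with adjacent labels. For $i\sim j$, the full subquiver on the vertices labelled $i$ or $j$ is a directed path. Along this path the labels alternate, and $\tau$ moves two steps back.
\item[(A3)] If $y$ is not projective, there is an exact sequence $0\to\tau y\to\bigoplus_{v\to y}v\to y\to0$, and the arrows out of $\tau y$ end at these same vertices $v$. If $y$ is projective, then $\rad y\simeq\bigoplus_{v\to y}v$. If $y$ is injective, then $y/\soc y\simeq\bigoplus_{y\to u}u$.
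\end{enumerate}

We call two vertices \emph{neighbours} if their labels are adjacent. We write $x\prec y$, and say that $x$ \emph{precedes} $y$, if there is a path of positive length from $x$ to $y$ in $\Gamma$. By (A2), distinct vertices with equal or adjacent labels are comparable under $\prec$. The symbol $<$ is reserved for the order of $\sP$, which only uses paths inside $\sP$.

Let $h(x)=\dim x_m$. Since $m$ is minuscule, $h$ is the indicator function of $\sP$. Set $h(\tau y)=0$ for $y$ projective, and $h(\tau^{-1}y)=0$ for $y$ injective. Taking dimensions at $m$ in (A3) gives, for all $y$,
\begin{align}
h(\tau y)+h(y)&=\delta_{y,P_m}+\sum_{v\to y}h(v),\label{eq:in}\\
h(y)+h(\tau^{-1}y)&=\delta_{y,I_m}+\sum_{y\to u}h(u).\label{eq:out}
\end{align}
From now on, the \emph{fibre} over $i$ means the set of elements of $\sP$ with label $i$, listed in the order $\prec$. Let $p_i$ be its size, and let $\bp=(p_1,\dots,p_n)$.

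\begin{lemma}\label{lem:count}
\begin{enumerate}
\item The $k$-th element of the fibre over $i$ is preceded by exactly $2k-1-\delta_{im}$ of its neighbours in $\sP$.
\item For each $i$, we have $\sum_{j\sim i}p_j\le2p_i-\delta_{im}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be any vertex of $\Gamma$ with label $i$. Among the elements of $\sP$ that precede $y$, let $a$ be the number with label $i$, and let $b$ be the number of neighbours of $y$. Sum \eqref{eq:in} over $y,\tau y,\dots,P_i$. By (A2), each neighbour preceding $y$ occurs exactly once on the right, so
\[
2a+h(y)=\delta_{im}+b.
\]
For (1), take $a=k-1$ and $h(y)=1$. For (2), take $y$ to be the injective with label $i$. Then $a=p_i-h(y)$, so $b=2p_i-h(y)-\delta_{im}$. By (A2), each neighbour that does not precede $y$ receives an arrow from $y$. By \eqref{eq:out}, at most $h(y)$ of these lie in $\sP$.
\end{proof}

\begin{lemma}\label{lem:paths}
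Let $x,y\in\sP$ have equal or adjacent labels. If $x\prec y$, then $x<y$. In particular, the fibres are chains of $\sP$.
\end{lemma}

\begin{proof}
We use induction on $y$ with respect to $\prec$. By Lemma~\ref{lem:count}(1), the existence of $x$ shows that $y\ne P_m$. So by \eqref{eq:in} there is an arrow $v\to y$ with $v\in\sP$. If $y$ is first in its fibre, then Lemma~\ref{lem:count}(1) forces $x=v$, and we are done.

Otherwise, let $y'$ be the previous element of the fibre. It is not injective, so by \eqref{eq:out} there is an arrow $y'\to u$ with $u\in\sP$. By Lemma~\ref{lem:count}(1), exactly two neighbours of $y$ in $\sP$ lie between $y'$ and $y$ in the order $\prec$. Both $u$ and $v$ are among them. By induction $y'<v$, and so $y'<y$. If $x=y'$ or $x\prec y'$, then induction gives $x\le y'<y$.

It remains to treat the case that $x$ is one of the two neighbours between $y'$ and $y$. If $y'=\tau y$, then there is an arrow $x\to y$ by (A2). If $y'\neq\tau y$, then $u\ne v$ by (A2), so $x$ is $u$ or $v$. Moreover $\tau^{-1}y'\notin\sP$, so by \eqref{eq:out} the arrow $y'\to u$ is the only arrow out of $y'$ inside $\sP$. A path from $y'$ to $v$ inside $\sP$ must therefore pass through $u$. Hence $u\le v<y$.
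\end{proof}

\subsection{Order ideals and the Tits form}

The \emph{content} of a subset of $\sP$ is the vector whose $i$-th entry is its number of elements with label $i$. For $\mathbf 0\le\be\le\bp$ (entrywise), let $\sJ(\be)$ consist of the first $e_i$ elements of the fibre over $i$, for all $i$. Since the fibres are chains, an order ideal of content $\be$ must be $\sJ(\be)$.

Let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\mathbb Z^n$. Put $(\be,\be')=q(\be+\be')-q(\be)-q(\be')$, so that $(\alpha_i,\be)=2e_i-\sum_{j\sim i}e_j$. Recall that $q$ is positive definite because $Q$ is Dynkin.

\begin{proposition}\label{prop:ideals}
A vector $\be\in\mathbb N^n$ satisfies $q(\be)=e_m$ if and only if it is the content of an order ideal of $\sP$.
\end{proposition}

\begin{proof}
Put $f(\be)=q(\be)-e_m$, and suppose first that $\be\le\bp$. Consider the pairs of neighbours $x<y$ in $\sP$ with $y\in\sJ(\be)$. By Lemmas~\ref{lem:count}(1) and~\ref{lem:paths}, their number is
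\[
\sum_i\sum_{k=1}^{e_i}(2k-1-\delta_{im})=\sum_ie_i^2-e_m.
\]
Any two neighbours in $\sP$ are comparable, so the number of these pairs with $x\in\sJ(\be)$ is $\sum_{a:i\to j}e_ie_j$. Subtracting,
\[
f(\be)=\#\{\text{pairs of neighbours }x<y\text{ with }y\in\sJ(\be)\text{ and }x\notin\sJ(\be)\}.
\]
The order of $\sP$ is generated by arrows, and arrows join neighbours. So $f(\be)\ge0$, with equality if and only if $\sJ(\be)$ is an order ideal.

Now suppose that $\be\not\le\bp$. Write $\be=\be'+\bg$, where $e'_i=\min(e_i,p_i)$ and $\bg\neq\mathbf 0$. Then
\[
f(\be)=f(\be')+q(\bg)+\sum_ig_i\Bigl(2e'_i-\sum_{j\sim i}e'_j-\delta_{im}\Bigr).
\]
If $g_i>0$, then $e'_i=p_i$, and the expression in parentheses is non-negative by Lemma~\ref{lem:count}(2). Hence $f(\be)\ge q(\bg)>0$.
\end{proof}

\begin{remark}
The proposition also identifies $\sP$ with the classical minuscule poset of \cite{Pro}. Let $\omega$ be the fundamental weight at $m$, so that $2f(\be)=|\omega-\be|^2-|\omega|^2$. Every weight in the Weyl group orbit of $\omega$ has the form $\omega-\be$ with $\be\in\mathbb N^n$ and $f(\be)=0$, so it comes from an order ideal. Conversely, adding an element with label $i$ to an order ideal subtracts $\alpha_i$ from the weight without changing its length, and so acts as the simple reflection at $i$. Thus the order ideals of $\sP$ form the lattice of weights of the minuscule representation.
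\end{remark}

\subsection{Generic Jordan forms and reverse plane partitions}

\begin{proof}[Proof of Theorem \ref{thm:rpp}]
Let $\bl$ have columns $\be^1\ge\be^2\ge\cdots$. The bound on the number of parts of each $\lambda^i$ says that $\be^1\le\bp$. When it holds,
\[
\{x\in\sP:\rho_\bl(x)\ge k\}=\sJ(\be^k)\qquad\text{for all }k\ge1.
\]
The map $\rho_\bl$ is order-reversing if and only if all these sets are order ideals. So $\bl$ fits in $\sP$ if and only if each of its columns is the content of an order ideal. By Proposition~\ref{prop:ideals}, this means that $\bl\in\Lambda_\ell$ for $\ell(\be)=e_m$.

Since the fibres are chains, each reverse plane partition of $\sP$ equals $\rho_\bl$ for exactly one $\bl$. The theorem now follows from Theorem~\ref{thm:main}(1).
\end{proof}

\subsection{Order filters}

We now obtain the extension in \cite[Section 4.2]{GPT} by choosing a different linear form. This is the only place where we use the derived category; see \cite[Chapter I]{Hap} for background.

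Let $\Xi$ be a reorientation of $Q$, with an identification $D^b(\Xi)=D^b(Q)$. Number its vertices so that the projectives at $i$ for $\Xi$ and for $Q$ lie in the same $\tau$-orbit. For an indecomposable object $Y$, let $\deg Y$ be the integer $k$ with $Y\in(\rep\Xi)[k]$. The degree weakly increases along nonzero morphisms and under $\tau^{-1}$.

Assume that $\rep\Xi$ is \emph{to the right} of $\rep Q$, that is, $\deg M\le0$ for every indecomposable $M\in\rep Q$. Then the indecomposables of $\cat^\Xi=\cat\cap\rep\Xi$ form the order filter $\sF=\{x\in\sP:\deg x=0\}$. We write $\GenJF_\Xi$ for Jordan form data computed in $\rep\Xi$, and define fitting in $\sF$ as we did for $\sP$.

\begin{theorem}\label{thm:filter}
For every $X\in\cat^\Xi$, the tuple $\GenJF_\Xi(X)$ fits in $\sF$. This gives a bijection from the isomorphism classes of $\cat^\Xi$ to the reverse plane partitions of $\sF$. Its inverse sends $\rho_\bl$ to the generic representation in $\rep_\bl(\Xi)$.
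\end{theorem}

\begin{proof}
We may assume that $\sF$ contains an element $y$. For any $x\in\sP$, there are nonzero maps $y\to I_m$ and $P_m\to x$, and we have $\tau^{-1}I_m=P_m[1]$. So $\deg x[1]\ge\deg y=0$. Hence all the elements of the order ideal $\sK=\sP\setminus\sF$ have degree $-1$. Let $\bc$ be the content of $\sK$.

Let $\ell$ be the linear form on the Grothendieck group of $D^b(Q)$ that takes the value $(-1)^kh(M)$ on $M[k]$, for $M\in\Gamma$. On the indecomposables of $\rep\Xi$, it equals $1$ on $\sF$, equals $-1$ on $\sK[1]$, and vanishes elsewhere. So Theorem~\ref{thm:main} applies to $\Xi$ and $\ell$, and $\mathcal C_\ell=\cat^\Xi$. We claim that, in terms of dimension vectors for $\Xi$,
\begin{equation}\label{eq:ell}
\ell(\be)=e_m-(\bc,\be).
\end{equation}

To see this, pass from $\rep Q$ to $\rep\Xi$ by reflections at sinks. If the current category of representations has an indecomposable of negative degree, then it has a projective of negative degree, and hence a simple projective $S$ of negative degree, say at $i$. Reflecting at $i$ replaces $S$ by $S[1]$, keeps the other indecomposables and the numbering of the $\tau$-orbits, and changes coordinates by $\be\mapsto\be-(\alpha_i,\be)\alpha_i$. It therefore subtracts $\ell(S)\,(\alpha_i,\be)$ from the expression for $\ell$. The process ends at $\rep\Xi$, after removing each object $M[k]$ with $M\in\Gamma$ and $0\le k<-\deg M$ exactly once. On these objects, $\ell$ is the indicator function of $\sK$. Starting from the expression $e_m$, we arrive at \eqref{eq:ell}.

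By Proposition~\ref{prop:ideals} we have $q(\bc)=c_m$, so \eqref{eq:ell} gives
\[
q(\be)-\ell(\be)=q(\bc+\be)-(c_m+e_m).
\]
Apply the proposition again. A vector $\be\in\mathbb N^n$ satisfies $q(\be)=\ell(\be)$ if and only if $\bc+\be$ is the content of an order ideal of $\sP$, which necessarily contains $\sK$. Equivalently, $\be$ is the content of an order ideal of $\sF$. As in the proof of Theorem~\ref{thm:rpp}, it follows that $\Lambda_\ell$ is the set of tuples that fit in $\sF$. Theorem~\ref{thm:main} now gives all three assertions.
\end{proof}

\section{Type $A$}

Let $Q$ be an orientation of the path with vertices $1,\dots,n$ in this order. Its indecomposables correspond to the intervals $[a,b]\subseteq\{1,\dots,n\}$. Call a set of intervals \emph{adjacency-avoiding} if it does not contain two intervals of the form $[a,b]$ and $[b+1,c]$. The main theorem of \cite{Deq} says that the direct sums of a set of indecomposables form a canonically Jordan recoverable category if and only if the corresponding set of intervals is adjacency-avoiding. Necessity is a short direct check, given in the introduction of \cite{Deq}. Sufficiency is a special case of Theorem~\ref{thm:main}.

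\begin{corollary}[Dequ\^ene]
The direct sums of the indecomposables in an adjacency-avoiding set form a canonically Jordan recoverable category.
\end{corollary}

\begin{proof}
Let $\chi:\{1,\dots,n+1\}\to\{0,1\}$ be the indicator function of the left endpoints of the given intervals, and put $\ell(\be)=\sum_i(\chi(i)-\chi(i+1))e_i$. The value of $\ell$ on $[a,b]$ is $\chi(a)-\chi(b+1)$. This is at most $1$ for every interval, and it equals $1$ for the given ones. So the category is contained in $\mathcal C_\ell$, and Theorem~\ref{thm:main}(2) applies.
\end{proof}

\end{document}
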